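\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Universal covers and amalgamation]{Universal finite covers and type amalgamation in simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

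\begin{document}

\begin{abstract}
We show that every complete first-order theory $T$ has a finite cover $T^\sharp$, unique up to isomorphism over $T$, which is minimal and over which all finite covers split. If $T$ is a low simple theory with $n$-amalgamation over models for all $n$, then $T^\sharp$ has $n$-amalgamation over every algebraically closed set for all $n$. This extends to low simple theories Hrushovski's theorem that generalized imaginaries restore amalgamation in stable theories. For stable $T$ it gives a canonical minimal expansion of the kind proposed by Goodrick, Kim and Kolesnikov. An $\omega$-stable example shows that ``minimal'' cannot be improved to ``least.''
\end{abstract}

\maketitle

\section*{Introduction and outline of results}

This paper addresses two questions about generalized imaginaries. When can the type amalgamation properties of an unstable simple theory be restored by adding new sorts with finite fibers? And can the sorts be added in a canonical and minimal way, as Goodrick, Kim and Kolesnikov proposed in \cite{GKK} for stable theories? We attach to every theory $T$ a canonical finite cover $T^\sharp$. For low simple $T$, we prove that $T^\sharp$ restores amalgamation exactly when some finite cover of $T$ has amalgamation over models.

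\subsection*{Background on type amalgamation}

A simple theory has \emph{$n$-amalgamation} over a set if compatible types for the algebraic closures of the proper subsets of $n$ independent tuples always have a common independent extension. The case $n=3$ is the independence theorem. We speak of \emph{complete amalgamation} when this holds for every $n$.

A stable theory has complete amalgamation over models, but need not have it over other algebraically closed sets. Hrushovski \cite{Hr} traced the failure of $4$-amalgamation to definable groupoids, and in \cite{GKK} the later failures were traced to polygroupoids. Hrushovski also showed that these failures can be repaired by passing to a finite cover.

Unstable simple theories present two further phenomena. In the generic two-graph (a $3$-hypergraph with an even number of edges on every four points), $4$-amalgamation fails over the empty set but holds over models, and a double cover repairs it. In the generic tetrahedron-free hypergraph it fails over models, and no finite cover helps. The stable arguments do not apply even to the first example. They use stationarity to locate the obstruction in a Galois group, whereas in the two-graph the obstruction lies in the space of types.

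\subsection*{Summary of results}

A finite cover of $T$ is \emph{minimal} if no structure can be added to it without adding structure to $T$. It \emph{splits} if, without adding structure to $T$, it can be expanded so that the new sorts become definable over the old ones. We call a theory \emph{projective} if all its finite covers split. Precise definitions are in Section~1.

\begin{maintheorem}\label{A}
Every complete theory $T$ has a minimal projective finite cover $T^\sharp$, unique up to isomorphism over $T$. Every minimal finite cover of $T$ embeds in $T^\sharp$, and $T^\sharp$ embeds in every projective finite cover of $T$.
\end{maintheorem}

\begin{maintheorem}\label{B}
For a low simple theory $T$, the following are equivalent:
\begin{enumerate}
\item some finite cover of $T$ has complete amalgamation over all models;
\item some finite cover of $T$ has complete amalgamation over all algebraically closed sets;
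\item $T^\sharp$ has complete amalgamation over all algebraically closed sets.
\end{enumerate}
If $T$ is stable then these conditions hold, and $T^\sharp$ is stable and has $n$-uniqueness for all~$n$.
\end{maintheorem}

The cover $T^\sharp$ can be larger than $T$ even when $T$ already has complete amalgamation. One might hope instead for a least cover with complete amalgamation, but in general there is none.

\begin{maintheorem}\label{C}
There is an $\omega$-stable theory $T$ such that no finite cover of $T$ with $4$-amalgamation is interpretable over $T$ in all finite covers with complete amalgamation.
\end{maintheorem}

Theorem~\ref{A} is proved in Section~2. In Section~3 we show that, in any projective theory, definable cocycles can be trivialized inside algebraic closures. This is the form in which we eliminate polygroupoids, and it is applied twice. In Section~4 it is applied to Galois groups, to carry amalgamation over models from a theory to its projective covers. In Section~5 it is applied to the homotopy groups of a space of types, to pass from models to arbitrary algebraically closed sets. Section~6 treats the tetrahedron-free hypergraph and proves Theorem~\ref{C}.

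Lowness is used to obtain the independence theorem over algebraically closed sets, and to show that the homotopy groups in Section~5 are profinite. We do not treat simple theories that are not low. Nor do we prove a version of Theorem~\ref{B} for one value of $n$ at a time.

\subsection*{Relation to earlier work}

The existence of a cover with complete amalgamation for stable theories is in Section~4 of \cite{Hr}. Zander \cite{Za} gave detailed constructions, over the empty set in general and over all parameter sets in the $\omega$-categorical case. For simple theories, amalgamation over models was studied in \cite{DKM} and \cite{KKT}, and Schilling \cite{Sc} transfers amalgamation from stable theories to certain simple ones. A different approach to higher covers is taken in \cite{Ka}.

Several ideas below are adapted from elsewhere. Theorem~\ref{A} is modelled on the universal Frattini cover of a profinite group \cite{CKK}, and minimal and split covers are standard notions \cite{EMI}. The cover built in Section~3 generalizes Hrushovski's device of adding an object to a groupoid. The abelian group and the cocycle of Section~4 are relative versions of those in \cite{GKK} and \cite{GKK2}.

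\subsection*{Notation and conventions}

Theories are complete and many-sorted, and eliminate imaginaries; we pass to $T^{eq}$ without comment. The monster models of $T$ and $T'$ are $\C$ and $\C'$. Tuples may be infinite. ``Definable'' means without parameters unless parameters are mentioned. We write $[k]=\{0,\dots,k\}$.

\section{Amalgamation properties and finite covers}

\subsection{Systems and simplices}

In this subsection $T$ is simple and $A=\acl(A)$.

\begin{definition}
Let $\cD$ be a downward closed family of subsets of a finite set. A \emph{system on $\cD$ over $A$} is a functor $\cA$ from $(\cD,\subseteq)$ to algebraically closed sets and elementary maps over $A$, such that $\cA(\emptyset)=A$ and each $\cA(s)$ is the algebraic closure over $A$ of the images of the $\cA(\{i\})$, $i\in s$, these images being independent over $A$.

The theory has \emph{$n$-amalgamation over $A$} if every system on the proper subsets of an $n$-element set extends to a system on all its subsets. It has \emph{complete amalgamation over $A$} if this holds for all $n$. When no base is mentioned, all algebraically closed sets are meant.
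\end{definition}

Under complete amalgamation over $A$, a system on any $\cD$ extends to the full power set: fill in the missing sets in order of size.

We will often use types in place of functors. A \emph{listing} of $\acl(Aa)$ is a tuple with one block for each formula $\varphi(x,y)$ over $A$ and each $k$ such that $\varphi$ has between $1$ and $k$ solutions for every $y$. The block has $k$ entries, which list the solutions of $\varphi(x,a)$. A listing enumerates $\acl(Aa)$, and being a listing is a type-definable condition on the listing and $a$.

\begin{definition}
A \emph{$k$-simplex over $A$} is a family $(c_s:\emptyset\ne s\subseteq[k])$ in which the \emph{vertices} $c_{\{i\}}$ are independent over $A$ and enumerate algebraically closed sets containing $A$, and for $|s|>1$ the tuple $c_s$ is a listing of the closure of the vertices in $s$. Its \emph{faces} are obtained by restricting to subsets of $[k]$. The \emph{facet} $\bd_i$ omits the vertex $i$.
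\end{definition}

Thus $(k+1)$-amalgamation over $A$ says that compatible types for the $k+1$ facets are always realized by a $k$-simplex.

The theory $T$ is \emph{low} if for every $\varphi(x,y)$ there is $k$ such that, for every indiscernible sequence $(b_i)$, the set $\{\varphi(x,b_i):i<\omega\}$ is $k$-inconsistent if it is inconsistent. Stable theories are low.

\begin{fact}\label{facts}
\begin{enumerate}
\item \cite{Kim} For a complete type $q$ over $A$, the condition that $x$ realizes $q$ and is independent from $y$ over $A$ is type-definable over $A$.
\item \cite{Bu,Sh} If $T$ is low, the set of $b$ such that $\varphi(x,b)$ forks over $A$ is type-definable over $A$. Moreover Lascar strong types are strong types, so $T$ has $3$-amalgamation.
\item (\cite{DKM}; see Section~1 of \cite{GKK}.) A stable theory has complete amalgamation over models. It has $(\le n+1)$-amalgamation if and only if it has $(\le n)$-uniqueness. If it has $3$-uniqueness and $a,b,c$ are independent over $A$, then
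\[
\acl(Aab)\cap\dcl\bigl(\acl(Aac),\acl(Abc)\bigr)=\dcl\bigl(\acl(Aa),\acl(Ab)\bigr).
\]
\end{enumerate}
\end{fact}

\subsection{Finite covers}

Now let $T$ be arbitrary.

\begin{definition}
A \emph{finite cover} of $T$, or just a \emph{cover}, is a theory $T'\supseteq T$, possibly with infinitely many new sorts, which induces no new definable relations on $\C$ and satisfies $\C'\subseteq\acl(\C)$. It is \emph{trivial} if $\C'\subseteq\dcl(\C)$.

A \emph{covering expansion} of $T'$ is an expansion, on the same sorts, which is still a cover of $T$. The cover $T'$ is \emph{minimal} if no covering expansion has new definable relations. It \emph{splits} if it has a trivial covering expansion. A theory is \emph{projective} if all its covers split.

A cover $T'$ \emph{embeds} in a cover $T''$ if, up to interdefinability, it is the structure induced by $T''$ on $\C$ together with some definable sets. It is \emph{interpretable over $T$} in $T''$ if it is a reduct of such a structure. An embedding is an \emph{isomorphism over $T$} if it makes $T''$ a trivial cover of $T'$.
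\end{definition}

\begin{lemma}\label{covers}
Let $T'$ be a cover of $T$.
\begin{enumerate}
\item The type over $\C$ of a finite tuple $a$ of $\C'$ is isolated by a formula over $\dcl(a)\cap\C$. Hence $\C$ is stably embedded, and every sort has a definable finite-to-one map to a sort of $T$.
\item Every model of $T$ is the $T$-part of a model of $T'$, and every isomorphism between the $T$-parts of two models of $T'$ lifts. Conversely, a consistent extension of $T$ whose sorts have such finite-to-one maps, and for which isomorphisms lift, is a cover.
\item If $T_1$ is any extension of $T$, whose new symbols are disjoint from those of $T'$, then $T_1\cup T'$ is a cover of $T_1$.
\item If $X\subseteq\C'$ is algebraically closed, an elementary permutation of $X$ fixing $X\cap\C$ extends to an element of $\Aut(\C'/\C)$.
\item If $T$ is simple, low or stable, so is $T'$. In these cases, algebraically closed sets are independent if and only if their intersections with $\C$ are.
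\end{enumerate}
\end{lemma}

\begin{proof}
The tuple $a$ has finitely many conjugates over $\C$. The code of this finite set is definable over $a$ and over $\C$, so it is interdefinable with an element of $\C$. This and compactness give (1), and (4) follows.

By (1), the algebraic closure in $\C'$ of a model $M$ of $T$ is a model with $T$-part $M$. An isomorphism of $T$-parts is an elementary map, so it extends to the algebraic closures. Conversely, if isomorphisms lift, then any two models have isomorphic elementary extensions, and tuples of $\C$ with the same type in $T$ are conjugate. This proves (2), and (3) follows from (2).

For (5), let $\pi$ map the sort of $x$ to a sort of $T$, with fibers of size at most $m$. By (1), the images under $\pi$ of the sets $\varphi(x,b)$ form a uniformly definable family of $T$. If some instances of $\varphi$ are $k$-inconsistent, their images are $km$-inconsistent. If the images are $k$-inconsistent, so are the instances. Thus the tree property, dividing and lowness can be read off in $T$. Stability follows by counting types.
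\end{proof}

\section{The universal cover of a theory}

This section proves Theorem~\ref{A}. No hypothesis on $T$ is needed.

\begin{lemma}\label{sameconj}
If every tuple has the same conjugates over $\C$ in a covering expansion $T^+$ of $T'$ as in $T'$, then $T^+$ has no new definable relations.
\end{lemma}

\begin{proof}
Suppose that an automorphism $\sigma$ of the $T'$-structure sends $a$ to $b$. Lift $\sigma\restriction\C$ to an automorphism $\sigma^+$ of the $T^+$-structure. Then $\sigma^+(a)$ and $b$ are conjugate over $\C$ in $T'$, hence in $T^+$. So types in $T'$ determine types in $T^+$.
\end{proof}

\begin{lemma}\label{minexp}
Every cover $T'$ of $T$ has a minimal covering expansion.
\end{lemma}

\begin{proof}
The union of a chain of covering expansions is a covering expansion, so it suffices to bound the length of strictly increasing chains. Fix a model $M$ of $T$ realizing all types of finite tuples over $\emptyset$. Given a chain, take a model $M'$ of its union with $T$-part $M$. By Lemma~\ref{sameconj}, the groups $\Aut(M'/M)$, computed in the successive languages, strictly decrease. The cardinality of the first group depends only on $M$ and $T'$.
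\end{proof}

\begin{lemma}\label{projexists}
$T$ has a projective cover.
\end{lemma}

\begin{proof}
Call a cover \emph{one-sorted} if it is generated by a single new sort $S$. A type of a finite tuple from $S$ is determined, up to finitely many possibilities, by a type of the base theory. For each such type choose a formula isolating the corresponding type over the base. By Lemma~\ref{sameconj}, these formulas generate all the definable relations. So the one-sorted covers of a given theory form a set, up to interdefinability.

Let $\kappa=2^{|T|}$. Put $T_0=T$. Let $T_{\alpha+1}$ be the union of $T_\alpha$ with one copy of each of its one-sorted covers, on disjoint sorts, and take unions at limits. By Lemma~\ref{covers}(2), each theory in this chain is a cover of the earlier ones. Let $T_\infty=T_{\kappa^+}$.

Let $T'$ be a one-sorted cover of $T_\infty$, with new sort $S$. As $T'$ is a cover of $T$, there are at most $\kappa$ types of finite tuples from $S$. For each such tuple, the finite set of its conjugates over $\C_\alpha$ is eventually equal to the set of its conjugates over $\C_\infty$. So there is a single $\alpha<\kappa^+$ such that
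\[
\tp(a/\C_\alpha)\vdash\tp(a/\C_\infty)\qquad\text{for all finite }a\subseteq S.
\]
Let $T'_\alpha$ be the structure induced on $\C_\alpha\cup S$. By compactness, every formula $\varphi(x,y)$ of $T'$, with $x$ in $S$ and $y$ in $\C_\infty$, is equivalent to a finite disjunction of formulas
\[
\exists e\,\bigl(\theta(x,e)\wedge\psi(e,y)\bigr),
\]
where $e$ ranges over $\C_\alpha$, $\theta$ belongs to $T'_\alpha$, and $\psi$ belongs to $T_\infty$. Indeed, take $\theta(x,e)$ isolating a type over $\C_\alpha$, and let $\psi(e,y)$ be $\forall x(\theta(x,e)\to\varphi(x,y))$.

Now $T'_\alpha$ has a copy on a sort $S^*$ of $T_{\alpha+1}$. Let $\sigma:S\to S^*$ be an isomorphism over $\C_\alpha$. By the displayed form of $\varphi$, the map $\sigma$ carries every definable relation of $T'$ to one of $T_\infty$. So naming $\sigma$ gives a trivial covering expansion of $T'$.

Finally, let $T'$ be any cover of $T_\infty$, and well-order its new sorts. We build an increasing chain of covering expansions in which these sorts, one after another, fall into $\dcl(\C_\infty)$. At each step, the structure induced on $\C_\infty$ and the sorts up to the current one is a one-sorted cover. Trivialize it as above, and extend the expansion to all sorts by Lemma~\ref{covers}(3). The union of the chain is a splitting.
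\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We first note three facts.

(a) \emph{A minimal cover $T'$ embeds in any projective cover $T''$.} The cover $T'\cup T''$ of $T''$ splits, so $T'$ is interpretable over $T$ in $T''$. The structure induced on the interpreted sorts is a covering expansion of $T'$, and so it is $T'$ itself.

(b) \emph{A minimal cover $T_2$ of a minimal cover $T_1$ of $T$ is minimal over $T$.} A covering expansion of $T_2$ over $T$ induces one of $T_1$, so it adds nothing to $T_1$. It is therefore a covering expansion over $T_1$, and adds nothing to $T_2$.

(c) \emph{The union of a chain of minimal covers of $T$, each a cover of the earlier ones, is minimal.} This holds because a relation involves only finitely many sorts.

Start from $T$, pass to a nontrivial minimal cover as long as one exists, and take unions at limits. By (b) and (c), every stage is a minimal cover of $T$. By (a) it embeds in $T_\infty$, which has only $|T_\infty|$ definable sets. So the process stops, at a theory $T^\sharp$ with no nontrivial minimal cover. By Lemma~\ref{minexp}, every cover of $T^\sharp$ splits. Both embedding statements now follow from (a).

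If $T_1$ and $T_2$ are minimal projective covers, then $T_2$ embeds in $T_1$. This makes $T_1$ a minimal cover of $T_2$ which splits, hence a trivial one.
\end{proof}

\section{Definable cocycles in a projective theory}

Fix $n\ge2$ and a prime $p$. Chains and cochains in this section have coefficients in $\Fp$, and chain complexes are augmented. The \emph{size} of a chain is the number of simplices occurring in it.

\begin{definition}
A \emph{complex over $A$} is a semi-simplicial set $Y=(Y_k)_{k\le n+1}$ in which each $Y_k$ is the set of realizations of a partial type over $A$, and the face maps are coordinate projections. It is \emph{boundedly acyclic} if it is nonempty and there is an increasing function $h$ such that every cycle of dimension at most $n$ and size at most $N$ bounds a chain of size at most $h(N)$.
\end{definition}

By keeping finitely many variables and formulas, we write $Y$ as the inverse limit of a directed family of $A$-definable complexes, its \emph{approximations}.

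\begin{lemma}\label{approx}
Let $Y$ be boundedly acyclic. For every approximation $Z$ there are a finer approximation $Z'$ and a formula, true of their parameters, which implies that $Z'\to Z$ is zero on reduced homology in dimensions at most $n$.
\end{lemma}

\begin{proof}
For every $Z$ and $N$ there is a finer $Z'$ such that the image of any cycle of size at most $N$ in $Z'$ bounds a chain of size at most $h(N)$ in $Z$. Otherwise, take a limit of counterexamples with a fixed pattern of coefficients and of cancelling faces. It is a cycle of $Y$ whose image in $Z$ bounds no such chain.

Put $m_{-1}=1$, and let $N_k=1+(k+1)m_{k-1}$ and $m_k=h(N_k)$. Starting from $Z_{(n)}=Z$, choose $Z_{(k-1)}$ in the above relation to $Z_{(k)}$ for $N=N_k$, where $k=n,\dots,0$. Let $Z'=Z_{(-1)}$. These relations, and the nonemptiness of $Z'$, are first-order properties of the parameters.

Assume that they hold. Let $D(\emptyset)$ be a vertex of $Z'$. Inductively, for a $k$-simplex $\sigma$ of $Z'$, the image of $\sigma-D(\bd\sigma)$ in $Z_{(k-1)}$ is a cycle of size at most $N_k$. Let $D(\sigma)$ be a chain of size at most $m_k$ bounding it in $Z_{(k)}$. Then $D$ gives a chain homotopy from $Z'\to Z$ to zero.
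\end{proof}

\begin{theorem}\label{vanish}
Let $T$ be projective, let $Y$ be a boundedly acyclic complex over $A$, and let $\alpha:Y_n\to\Fp$ be a cocycle given by formulas over $A$. Then there are an $A$-definable family of $\Fp$-torsors $E(\tau)$, for $\tau\in Y_{n-2}$, and an $A$-definable $\Fp$-valued function $b(\rho;e_0,\dots,e_{n-1})$, for $\rho\in Y_{n-1}$ and $e_j\in E(\bd_j\rho)$, with the following property. For every $\sigma\in Y_n$ and every choice $e$ of a point in $E(\tau)$ for each $(n-2)$-face $\tau$ of $\sigma$,
\begin{equation}\label{coboundary}
\alpha(\sigma)=\sum_{i=0}^n(-1)^i\,b(\bd_i\sigma;e).
\end{equation}
In particular, $E(\tau)\subseteq\acl(A\tau)$.
\end{theorem}

\begin{proof}
By compactness, $\alpha$ comes from a cocycle on an approximation $Z^0$. Apply Lemma~\ref{approx} twice, to get $Z^2\to Z^1\to Z^0$, all defined over a finite $a\subseteq A$. Let $U$ be a definable set containing $a$ such that, for every $u\in U$, the $Z^i_u$ are complexes, $\alpha_u$ is a cocycle, and the formulas given by the lemma hold.

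Let $z$ be an $(n-1)$-cycle of $Z^2_u$. Its image bounds a chain $c$ of $Z^1_u$, and we put $I_u(z)=\alpha_u(c)$. Two choices of $c$ differ by a cycle, which bounds in $Z^0_u$. So $I_u$ is well defined and linear, and $I_u(\bd\sigma)=\alpha_u(\sigma)$.

Define $T'\supseteq T$ with one new sort $E$, fibered in $\Fp$-torsors over the pairs $(u,\tau)$, where $u\in U$ and $\tau$ is an $(n-2)$-simplex of $Z^2_u$. There is also a function $b(u,\rho;e_0,\dots,e_{n-1})$ as in the statement. The axioms say:
\begin{enumerate}
\item adding $k\in\Fp$ to $e_j$ adds $(-1)^jk$ to $b$;
\item for every cycle $z=\sum k_i\rho_i$ of $Z^2_u$ and every choice $e$ of points over the faces of the $\rho_i$, we have $\sum k_i\,b(u,\rho_i;e)=I_u(z)$.
\end{enumerate}
The second condition is a first-order scheme, with one axiom for each size of $z$ and of the chain bounding it.

Over a given model of $T$, a model of $T'$ together with a section of $E$ amounts to a choice, for each $u$, of an $(n-1)$-cochain extending $I_u$. Such cochains exist. Two of them agree on cycles, so they differ by a coboundary, and this difference is absorbed by changing the section. Hence isomorphisms lift, and $T'$ is a cover of $T$.

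Since $T$ is projective, $T'$ splits, so $E$ and $b$ can be defined in $T$. Now take $u=a$ and apply (2) to $z=\bd\sigma$.
\end{proof}

\section{Amalgamation over models passes to projective covers}

\begin{theorem}\label{transfer}
If $T$ is low and has complete amalgamation over models, then so does every projective cover $T'$ of $T$.
\end{theorem}

\textbf{Throughout this section, $T$ and $T'$ are as in the theorem, $M$ is a model of $T$, and $K=\Aut(\C'/\C)$.} Algebraic closures are taken in $\C'$. For a tuple or set $d$, let $d^-$ be its part in $\C$. Given an $M$-independent family $(x_i:i\in w)$ of tuples from $\C$ and $J\subseteq w$, we write $\ov J=\acl(M\cup\{x_i:i\in J\})$. The group $K$ maps each $\ov J$ onto itself.

\begin{definition}
$G(n)$ is the following gluing property. For every finite family as above, all $J_1,\dots,J_n\subseteq w$, and all $g_1,\dots,g_n\in K$ such that $g_i$ and $g_l$ agree on $\ov{J_i\cap J_l}$, some $g\in K$ agrees with $g_i$ on $\ov{J_i}$ for every $i$.
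\end{definition}

\begin{lemma}\label{Gsuffices}
If $G(n)$ holds for all $n$, then $T'$ has complete amalgamation over $\acl(M)$.
\end{lemma}

\begin{proof}
Let $\cA$ be a system on the proper subsets of $w$. Its $T$-part has a solution. This gives an independent family $(x_i)$ and compatible elementary bijections $\cA(s)^-\to\ov s^{\,-}$. We extend them to compatible maps $f_s:\cA(s)\to\ov s$ by induction on $|s|$, starting with the identity for $s=\emptyset$.

Let $f$ be any extension for $s$. For $j\in s$, the map $f_{s\setminus\{j\}}$ differs from the restriction of $f$ by an elementary permutation of $\ov{s\setminus\{j\}}$ fixing its $T$-part. By Lemma~\ref{covers}(4), this permutation is induced by some $g_j\in K$. The $g_j$ are compatible. Glue them to $g$ and put $f_s=g\circ f$.
\end{proof}

The property $G(1)$ is trivial. \textbf{For the rest of the section we assume that $G(n)$ holds and $G(n+1)$ fails, where $n\geq 1$, and derive a contradiction.}

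\begin{lemma}\label{standard}
There are $M$-independent tuples $y,z_0,z_1,\dots$ in $\C$ and tuples $c_s$, for finite nonempty $s\subseteq\omega$, with the following properties, where $B=\acl(My)$.
\begin{enumerate}
\item $c_{\{j\}}$ enumerates $\acl(Bz_j)$, and any $k+1$ indices span a $k$-simplex over $B$ whose type over $B$ depends only on $k$.
\item Gluing fails for the closures of the $n+1$ facets of the simplex on $[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a counterexample to $G(n+1)$ with $|w|$ least. No $J_i$ is all of $w$, so pick $\beta_i\in w\setminus J_i$. By minimality, some $g\in K$ agrees with each $g_l$ on $\ov{J_l\setminus\{\beta_i\}}$. Replacing $(J_i,g_i)$ by $(w\setminus\{\beta_i\},g)$ gives another counterexample. Do this for each $i$ in turn. The $\beta_i$ are distinct, since $G(n)$ holds. So we have independent $y,x_0,\dots,x_n$ such that gluing fails for the sets
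\[
F_i=\acl\bigl(My\cup\{x_l:l\ne i\}\bigr).
\]

For any given $i$, we can use $G(n)$ to arrange that the maps are the identity on all $F_l$ with $l\ne i$. Since $F_i$ does not involve $x_i$, the failure then persists when $x_i$ is enlarged, keeping independence. So all the $x_i$ may be enlarged, one after another. Also, the failure depends only on the type of $yx_0\dots x_n$ over $M$.

By complete amalgamation over $M$ and compactness, there is an independent family consisting of $y$ and tuples $x_i^j$, for $i\le n$ and $j<\omega$, such that
\[
yx_0^{j_0}\dots x_n^{j_n}\equiv_M yx_0\dots x_n\qquad\text{whenever }j_0<\dots<j_n.
\]
Put $z_j=(x^j_0,\dots,x^j_n)$. Then gluing fails for any $n+1$ of the $z_j$. Choose listings for all the closures, and apply Ramsey's theorem and compactness to obtain (1). The displayed condition is preserved, and so is independence, by Fact~\ref{facts}(1).
\end{proof}

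We call the simplices in Lemma~\ref{standard}, and their types, \emph{standard}. We will use the following consequence of the hypothesis on $T$.

\begin{itemize}
\item[$(*)$] In $T$, any system over $B^-$ whose vertices have the standard type extends to the full power set.
\end{itemize}
To see this, regard $y$ as one more vertex, and amalgamate over $M$. This is possible because $z_j$ is independent from $y$ over $M$.

Let $Y_k$ be the set of families $(d_s:\emptyset\ne s\subseteq[k])$, where $d_s$ has the shape of $c_s$ for $|s|\le n$ and of $c_s^-$ for $|s|>n$, such that:
\begin{itemize}
\item $(d_s^-)_s$ has the standard type over $B^-$;
\item every face with at most $n$ vertices has the standard type over $B$.
\end{itemize}
This is a complex over $B$. Let $\Lambda$ be the profinite group of permutations of $\acl(Bz_0\dots z_{n-1})$ induced by the elements of $K$ that fix $B$ and all proper faces. Elementary maps transport $\Lambda$ to every face with $n$ vertices. \emph{Twisting} such a face $s$ by $\lambda\in\Lambda$ means replacing $d_s$ by its image under $\lambda$.

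\begin{lemma}\label{skeleton}
Every element of $Y_k$ is conjugate over $B$ to one obtained from the standard simplex by twisting its faces with $n$ vertices. Moreover, suppose that a simplex with at most $n$ vertices has its $T$-coordinates and its proper faces given, all of standard type. Then its remaining coordinates can be chosen so that it has the standard type.
\end{lemma}

\begin{proof}
By parts (2) and (4) of Lemma~\ref{covers}, after applying an automorphism over $B$ we may assume that $d^-=c^-$. Treat the faces $s$ with $|s|\le n$ in order of size. If the proper faces of $s$ already agree with the standard ones, then $d_s=g(c_s)$ for some $g\in K$ fixing $B$ and those faces.

If $|s|<n$, then by $G(n)$ we may choose $g$ so that it also fixes the closure of $[k]\setminus\{i\}$ over $B$ for each $i\in s$. Applying $g^{-1}$ then makes $d_s=c_s$ without disturbing the faces treated earlier. If $|s|=n$, then $g$ is a twist.

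For the second statement, the same procedure conjugates the given data to the standard data. Pull back the remaining standard coordinates.
\end{proof}

For $\bar\lambda\in\Lambda^{n+1}$, let $c^{\bar\lambda}\in Y_n$ be the standard $n$-simplex with its $i$th facet twisted by $\lambda_i$. Let $R\le\Lambda^{n+1}$ be the closed subgroup of those tuples that are induced by a single element of $K$. Then $c^{\bar\lambda}$ and $c^{\bar\mu}$ have the same type over $B$ if and only if $\bar\mu\in R\bar\lambda$. So the space of types of $Y_n$ is the compact coset space of $R$.

By $G(n)$, the group $R$ projects onto any $n$ of the factors. By Lemma~\ref{standard}(2) and $G(n)$, it is not all of $\Lambda^{n+1}$.

\begin{lemma}
The case $n=1$ is impossible.
\end{lemma}

\begin{proof}
By Goursat's lemma, $R=\{(\lambda,\mu):\varphi(\lambda)=\psi(\mu)\}$ for two surjections $\varphi,\psi$ from $\Lambda$ onto a nontrivial group. Here the first coordinate acts on the first vertex. An element of $K$ fixing $B$ acts on the vertices of the standard triangle by some $\lambda_0,\lambda_1,\lambda_2$, and $\lambda_1$ can be arbitrary. The three edges give
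\[
\varphi(\lambda_1)=\psi(\lambda_2)=\varphi(\lambda_0)=\psi(\lambda_1).
\]
So $\varphi=\psi$.

To the type of an edge twisted by $(\lambda,\mu)$ assign the value $\alpha=\varphi(\lambda)^{-1}\varphi(\mu)$. Consider an independent triangle whose edges lie in $Y_1$. Call it \emph{flat} if $\alpha(01)\alpha(12)=\alpha(02)$. Twisting the vertices does not affect flatness, so flatness depends only on the type of the $T$-part of the triangle. The standard triangle is flat.

Since $T'$ is low, it has $3$-amalgamation over $B$. So there is a triangle with $\alpha(01)=\alpha(12)=1\ne\alpha(02)$. By $(*)$, there is a tetrahedron in $T$ having the type of this triangle on one facet and the standard type on the other three. Complete its vertices to standard ones in $T'$. Then exactly three of its facets are flat, which is impossible.
\end{proof}

From now on $n\ge2$.

\begin{lemma}\label{cocycle}
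The subgroup $R$ is normal, and $\Gamma=\Lambda^{n+1}/R$ is abelian. The map $\alpha:Y_n\to\Gamma$ that sends the type of $c^{\bar\lambda}$ to the class of $\bar\lambda$ is a cocycle.
\end{lemma}

\begin{proof}
For $\lambda,\mu\in\Lambda$, the group $R$ contains elements of the forms $(\lambda,*,1,1,\dots)$ and $(\mu,1,*,1,\dots)$. Their commutator is $([\lambda,\mu],1,\dots,1)$. The same applies to each coordinate, so $R$ contains the commutator subgroup. Write the quotient map as $\sum_i\varphi_i(\lambda_i)$.

We show that $\varphi_{i+1}=-\varphi_i$ for $i<n$. In the standard $(n+1)$-simplex, let $v$ be the set of the $n-1$ vertices other than $i$, $i+1$ and $i+2$. Given $\mu\in\Lambda$, use $G(n)$ to find $g\in K$ which acts by $\mu$ on the face $v\cup\{i+1\}$ and fixes every face omitting a vertex of $v$. Say that $g$ acts by $\lambda$ on $v\cup\{i\}$ and by $\nu$ on $v\cup\{i+2\}$. The three $n$-simplices containing $v$ give
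\[
\varphi_i(\mu)+\varphi_{i+1}(\lambda)=\varphi_i(\nu)+\varphi_{i+1}(\lambda)=\varphi_i(\nu)+\varphi_{i+1}(\mu)=0.
\]
Hence $\varphi_i(\mu)+\varphi_{i+1}(\mu)=0$.

By Lemma~\ref{skeleton}, an element of $Y_{n+1}$ is conjugate to a twist of the standard simplex by some family $(\lambda_s)$. On this simplex $\alpha$ is the coboundary of $s\mapsto\varphi_0(\lambda_s)$, so $\delta\alpha=0$.
\end{proof}

\begin{lemma}\label{prism}
$Y$ is boundedly acyclic, for every prime $p$.
\end{lemma}

\begin{proof}
Let $C$ be a finite subcomplex of dimension at most $n$. Its vertices need not be independent, so we cannot cone it directly. Instead, attach the mapping cylinder of its barycentric subdivision, and cone off the subdivision. There is a new vertex $v_\sigma$ for each simplex $\sigma$ of $C$, and one more vertex $v$. The new simplices are
\[
(v_{\sigma_1},\dots,v_{\sigma_j},\tau)\quad\text{and}\quad(v,v_{\sigma_1},\dots,v_{\sigma_j}),
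\]
where $\sigma_1\supsetneq\dots\supsetneq\sigma_j\supseteq\tau$ and $\tau$ may be empty. The resulting complex is contractible, and its size is bounded in terms of that of $C$. It is enough to extend the inclusion $C\to Y$ to it.

Choose the $v_\sigma$ in order of $\dim\sigma$, and choose $v$ last. Take each of them independent over $B$ from all earlier choices. The earlier neighbours of $v_\sigma$ are the vertices of $\sigma$ and the $v_{\sigma'}$ for proper faces $\sigma'$ of $\sigma$. Those of $v$ are all the $v_\sigma$. In either case they form an independent family.

The closures in $\C$ of the subsets of this family, together with the standard types on the new simplices, therefore form a system. By $(*)$, we can choose the new vertex and the $T$-coordinates of the new simplices so that these have the standard types. Lemma~\ref{skeleton} supplies the remaining coordinates, by induction on dimension.
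\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
The nontrivial profinite abelian group $\Gamma$ has a continuous surjection $\chi$ onto some $\Fp$. The cocycle $\chi\circ\alpha$ is continuous on types, so it is given by formulas over $B$. Apply Theorem~\ref{vanish} in $T'$.

Choose $\lambda\in\Lambda$ with $\chi\varphi_0(\lambda)\ne0$. Let $\sigma$ be the standard $n$-simplex, and let $\sigma'$ be obtained by twisting $\bd_0\sigma$ by $\lambda$. These simplices have the same $(n-2)$-faces, so we may use the same points $e$ in \eqref{coboundary} for both. They also have the same facets $\bd_i$ for $i>0$. Their facets $\bd_0$ are conjugate by a map fixing the closures of the $(n-2)$-faces of $\bd_0\sigma$, and hence the points over them. So \eqref{coboundary} gives $\chi\alpha(\sigma)=\chi\alpha(\sigma')$, contrary to the choice of $\lambda$.

Thus $G(n)$ holds for all $n$, and Lemma~\ref{Gsuffices} applies.
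\end{proof}

\section{From models to algebraically closed sets}

\begin{theorem}\label{descend}
A projective low theory with complete amalgamation over models has complete amalgamation over all algebraically closed sets.
\end{theorem}

Let $T$ be such a theory. It has $3$-amalgamation by Fact~\ref{facts}(2). \textbf{We assume that $n\ge2$ and that $T$ has $(\le n+1)$-amalgamation over all algebraically closed sets, and prove $(n+2)$-amalgamation over $A=\acl(A)$.}

First we reduce to systems whose vertices all realize one type. Given a system on the proper subsets of an $(n+2)$-element set, we can enlarge any vertex $a_i$ to a larger algebraically closed set. The faces containing $a_i$ are extended in order of size, and each extension is an amalgamation problem over $a_i$ with at most $n+1$ vertices. A solution of the enlarged system restricts to a solution of the original one. So we may assume that all the vertices realize a type $q$ over $A$ which enumerates a sufficiently saturated model containing $A$.

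Let $S_k$ be the space of types over $A$ of $k$-simplices whose vertices realize $q$. It is compact, by Fact~\ref{facts}(1). The $S_k$ form a semi-simplicial set $S$ with continuous face maps. A \emph{$k$-sphere} in $S$ is a compatible family of $k+2$ elements of $S_k$. Our task is to fill every $n$-sphere.

Spheres of smaller dimension have fillers, by assumption. Moreover \emph{every horn in $S$ has a filler}. Indeed, the facets of a horn share a vertex, which is a model, and they form an amalgamation problem over that model. The following is therefore available.

\begin{fact}\label{kan}
A semi-simplicial set in which all horns have fillers admits degeneracies making it a Kan complex \cite{RS}. Suppose also that all spheres of dimension less than $n$ have fillers, where $n\ge2$. Let $t_0$ be the totally degenerate $n$-simplex at a vertex, and let $Q$ be the set of $n$-simplices with the same facets as $t_0$. For an $n$-sphere $z$, write $[z]$ for its class in the integral homology group $H=H_n(S)$. Then, by the Hurewicz theorem \cite{May}:
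\begin{enumerate}
\item $z$ has a filler if and only if $[z]=0$;
\item $[z]=[z']$ if and only if $z$ and $z'$ extend to a map on the standard triangulation of $\bd\Delta^{n+1}\times\Delta^1$;
\item every element of $H$ has the form $[t-t_0]$ with $t\in Q$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{profinite}
With the quotient topology from $Q$, the group $H$ is profinite, and $z\mapsto[z]$ is continuous.
\end{lemma}

\begin{proof}
By compactness, the conditions in (1) and (2) of Fact~\ref{kan} are closed. For $t,t',t''\in Q$, the sphere $(t,t',t'',t_0,\dots,t_0)$ has class
\[
[t-t_0]-[t'-t_0]+[t''-t_0].
\]
So the relation $[t-t']=0$ on $Q$ and the graph of addition are closed. Hence $H$ is a compact Hausdorff group. The map $z\mapsto[z]$ has closed graph, so it is continuous. It remains to show that $H$ is totally disconnected.

A \emph{cone} on $t\in Q$ is the family of types of the other facets of an $(n+1)$-simplex whose facet $\bd_0$ realizes $t$. We allow the apex of a cone to have any type.

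\begin{claim}
If $[t-t']=0$, then every cone on $t$ is a cone on $t'$.
\end{claim}

For a cone whose apex realizes $q$, this is Fact~\ref{kan}(1). In general, let $\sigma$ realize $t$, and let $y$ be the apex of the given cone. Choose $x$ realizing $q$ and independent from $y\sigma$. The cone with apex $x$ is also a cone on $t'$.

Consider the following system over the model $x$, whose vertices are $y$ and those of $\sigma$. The facet omitting $y$ is an $(n+1)$-simplex filling the $x$-cone on $t'$. The other facets are those spanned by $x$, $y$ and $\bd_i\sigma$. These are compatible. A solution, with $x$ deleted, shows that the $y$-cone is a cone on $t'$. This proves the claim.

Now fix $t\in Q$ and a cone on $t$ whose apex realizes $q$. Let $\Phi(x,u,\sigma)$ be a finite conjunction of formulas from the types in this cone. Here $x$ is a finite part of the apex, and $u$ consists of variables from the listings of the higher faces containing the apex. We include in $\Phi$ formulas making each variable in $u$ algebraic over the vertices of its face. Put
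\[
W_\Phi=\{t'\in Q:\ \exists u\,\Phi(x,u,\sigma)\text{ does not fork over }A,\text{ where }\sigma\models t'\}.
\]
This set is open, by lowness. It is also closed. Indeed, it says that some $x$ satisfies the formula and that each vertex of $\sigma$ is independent from $x$ and the earlier vertices, and this is type-definable by Fact~\ref{facts}(1). By the claim, $W_\Phi$ is a union of fibers of $Q\to H$.

By compactness, $\bigcap_\Phi W_\Phi$ is the set of $t'$ that admit the given cone, which is the fiber of $t$. So every point of $H$ is an intersection of clopen sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descend}]
By Fact~\ref{kan}(1), it suffices to show that $H=0$. Otherwise there is a continuous surjection $\chi:H\to\Fp$ for some prime $p$.

For $k\le n+1$, let $Y_k$ be the set of pairs $(\sigma,\gamma)$ of the following kind. The first entry is a $k$-simplex in $\C$ whose vertices realize $q$. The second assigns to each face $\tau$ of $\sigma$, of dimension $j<n$, a type $\gamma(\tau)\in S_{j+1}$ such that
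\[
\bd_0\gamma(\tau)=\tp(\tau/A),\qquad \bd_{i+1}\gamma(\tau)=\gamma(\bd_i\tau).
\]
For $j=0$, the second condition is void. We code a type by its tuple of truth values, using two definable constants. Then $Y$ is a complex over $A$.

Every finite subcomplex of $Y$ of dimension at most $n$ has a cone in $Y$. Add a vertex independent from everything in it, and choose listings for the new faces. Then choose $\gamma$ on these faces by induction on dimension; this only requires filling spheres of dimension less than $n$. So $Y$ is boundedly acyclic.

For $(\sigma,\gamma)\in Y_n$, the types $\tp(\sigma/A),\gamma(\bd_0\sigma),\dots,\gamma(\bd_n\sigma)$ form an $n$-sphere $z(\sigma,\gamma)$. Put
\[
\alpha(\sigma,\gamma)=\chi[z(\sigma,\gamma)].
\]
By Lemma~\ref{profinite}, $\alpha$ is given by formulas over $A$. It is a cocycle: for $(\rho,\gamma)\in Y_{n+1}$, the alternating sum of the spheres attached to the facets is the boundary of $\tp(\rho/A)$. Apply Theorem~\ref{vanish}.

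Choose $t\in Q$ with $\chi[t-t_0]\ne0$, and let $\sigma$ and $\sigma_0$ realize $t$ and $t_0$. Corresponding proper faces of these simplices have the same type, so we can give both the same $\gamma$. For each $(n-2)$-face $\tau$, the torsor $E(\tau,\gamma)$ lies in $\acl(A\tau)$, so its points occur among the coordinates of $\tau$. Choose the points $e$ at the same coordinates for $\sigma$ and for $\sigma_0$. Then the right-hand side of \eqref{coboundary} is the same for both, and
\[
0=\alpha(\sigma,\gamma)-\alpha(\sigma_0,\gamma)=\chi[t-t_0].
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are trivial. Suppose that the cover $T'$ has complete amalgamation over models, and let $T''=(T')^\sharp$. Both theories are low. By Theorems~\ref{transfer} and~\ref{descend}, $T''$ has complete amalgamation.

By Theorem~\ref{A}, $T^\sharp$ embeds in $T''$. So $T''$ is a cover of $T^\sharp$, and it splits. The splitting interprets $T''$ in $T^\sharp$, and this turns every system of $T^\sharp$ into a system of $T''$. Solve the latter, and restrict the solution to the sorts of $T^\sharp$. This proves (3).

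The statement about stable theories follows from Fact~\ref{facts}(3) and Lemma~\ref{covers}(5).
\end{proof}

\section{Examples}

We first show that the equivalent conditions of Theorem~\ref{B} can fail. The theory of the generic tetrahedron-free $3$-hypergraph is simple of rank one and low, and distinct points in it are independent.

\begin{proposition}
No finite cover of the generic tetrahedron-free hypergraph has $4$-amalgamation over $\acl(\emptyset)$.
\end{proposition}

\begin{proof}
The finite ordered tetrahedron-free hypergraphs form a Ramsey class \cite{NR}. So for each $m$ there is one in which every $m$-colouring of the pairs has an edge whose three pairs get the same colour.

Work in the cover. Choose listings for the closures of all points and pairs, and colour an increasing pair by the truth values of finitely many formulas about its listings. By compactness, there is a $2$-simplex over $\acl(\emptyset)$ spanned by an edge of the hypergraph, whose three facets have the same type. Assign its type to all four facets of a tetrahedron. This is a system with no solution.
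\end{proof}

We turn to Theorem~\ref{C}. For $r\ge1$, let $E_r$ be the cyclic group of order $2^r$, and let $\zeta$ be its element of order two. The theory $T_r$ has sorts $X_0,X_1,X_2$, an action of $E_r$ on each, and equivariant maps $X_2\to X_1\to X_0$. Its axioms say:
\begin{itemize}
\item $X_0$ is infinite, and the action on it is trivial;
\item each fiber of $X_1\to X_0$ is a torsor under $E_r/\langle\zeta\rangle$;
\item the action on $X_2$ is free, with infinitely many orbits above each point of $X_0$.
\end{itemize}

This theory is $\omega$-stable and has quantifier elimination in a language of unary functions. The algebraic closure of a set of real elements is the union of the closures of its points. The pointwise stabilizers of two finite algebraically closed sets generate the stabilizer of their intersection. So $T_r$ has weak elimination of imaginaries (\cite{Po}, Lemma~16.17). Compatible elementary maps on the faces of a system preserve the unary functions, so their union is elementary. Hence $T_r$ has $n$-uniqueness for all $n$, and therefore complete amalgamation.

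Call the $E_r$-orbits in $X_2$ \emph{objects}. A \emph{morphism} between two objects above the same point of $X_0$ is an equivariant bijection between them that commutes with the map to $X_1$. There are exactly two. Let $T$ be the theory of $X_0$ with these objects and morphisms. It describes an infinite family of connected groupoids, each with infinitely many objects and with vertex groups of order two, and it does not depend on $r$.

After choosing one object above each point of $X_0$, the sorts $X_1$ and $X_2$ can be reconstructed up to isomorphism from the groupoids. So isomorphisms lift, and each $T_r$ is a finite cover of $T$. In particular $T$ is $\omega$-stable.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $T^*$ be a cover of $T$ with $4$-amalgamation, and hence with $3$-uniqueness. Take distinct objects $o_0,o_1,o_2$ above a point $b\in X_0$. They are independent over $b$. A morphism $f:o_0\to o_1$ is a composite of two morphisms through $o_2$. By Fact~\ref{facts}(3), it follows that $f\in\dcl(\ell_0,\ell_1)$ in $T^*$, for some finite tuples $\ell_i\in\acl(o_i)$. Let $N$ be the number of conjugates of $\ell_0$ over $o_0$.

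Suppose that $T^*$ is interpretable over $T$ in $T_r$, where $2^r>N$. In $T_r$, the tuple $\ell_i$ is definable over the elements of the orbit $o_i$. The group $E_r$ acts on the whole structure by automorphisms that fix the $T$-part pointwise. The orbit of $\ell_0$ under this action has fewer than $2^r$ elements, so $\zeta$ fixes $\ell_0$.

Let $g$ be the automorphism that acts by $\zeta$ on the elements of $o_0$ and fixes all other real elements. It agrees with $\zeta$ on $o_0$, so it fixes $\ell_0$. It also fixes $\ell_1$. But it exchanges the two morphisms from $o_0$ to $o_1$, contradicting $f\in\dcl(\ell_0,\ell_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bu} S.~Buechler, Lascar strong types in some simple theories, \emph{J. Symbolic Logic} 64 (1999), 817--824.

\bibitem{CKK} J.~Cossey, O.~H.~Kegel and L.~G.~Kov\'acs, Maximal Frattini extensions, \emph{Arch. Math.} 35 (1980), 210--217.

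\bibitem{DKM} T.~de Piro, B.~Kim and J.~Millar, Constructing the hyperdefinable group from the group configuration, \emph{J. Math. Log.} 6 (2006), 121--139.

\bibitem{EMI} D.~M.~Evans, D.~Macpherson and A.~A.~Ivanov, Finite covers, in \emph{Model Theory of Groups and Automorphism Groups}, London Math. Soc. Lecture Note Ser. 244, 1997.

\bibitem{GKK} J.~Goodrick, B.~Kim and A.~Kolesnikov, Type-amalgamation properties and polygroupoids in stable theories, arXiv preprint, 2014.

\bibitem{GKK2} J.~Goodrick, B.~Kim and A.~Kolesnikov, Homology groups of types in stable theories and the Hurewicz correspondence, arXiv:1412.3864.

\bibitem{Hr} E.~Hrushovski, Groupoids, imaginaries and internal covers, \emph{Turkish J. Math.} 36 (2012), 173--198.

\bibitem{Ka} M.~Kamensky, Higher internal covers, arXiv:2210.02699.

\bibitem{Kim} B.~Kim, \emph{Simplicity Theory}, Oxford University Press, 2014.

\bibitem{KKT} B.~Kim, A.~Kolesnikov and A.~Tsuboi, Generalized amalgamation and $n$-simplicity, \emph{Ann. Pure Appl. Logic} 155 (2008), 97--114.

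\bibitem{May} J.~P.~May, \emph{Simplicial Objects in Algebraic Topology}, Van Nostrand, 1967.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl, Partitions of finite relational and set systems, \emph{J. Combin. Theory Ser. A} 22 (1977), 289--312.

\bibitem{Po} B.~Poizat, \emph{A Course in Model Theory}, Springer, 2000.

\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, $\Delta$-sets I: homotopy theory, \emph{Quart. J. Math. Oxford} 22 (1971), 321--338.

\bibitem{Sc} B.~Schilling, Transfer of generalized amalgamation in simple theories, arXiv:2603.01871.

\bibitem{Sh} Z.~Shami, Definability in low simple theories, \emph{J. Symbolic Logic} 65 (2000), 1481--1490.

\bibitem{Za} T.~Zander, \emph{Higher amalgamation and finite covers (of first order theories)}, Ph.D. thesis, University of East Anglia.

\end{thebibliography}

\end{document}
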